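\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gam}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\newcommand{\Om}{\Omega}
\newcommand{\pd}{\partial}
\newcommand{\sle}{\mathrm{SLE}}
\newcommand{\dU}{d_{\mathcal U}}
\newcommand{\Gsim}{\Gamma_{\mathrm{sim}}}
\newcommand{\Gts}{\Gamma_{\mathrm{t.s.}}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\crad}{crad}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Path convergence via nearest points]{Uniform path convergence from
driving function convergence: a proof via nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sheffield and Sun proved that simple chordal curves converge uniformly if
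their radial Loewner driving functions converge, in both time directions and
from a dense set of observation points, to those of time-separated curves. We
give a short proof of this theorem, of its version for random curves, and of
the resulting criterion for convergence to $\sle_\ka$, $\ka<8$.

The proof has one estimate, which comes from Koebe's distortion theorem. It
shows that the driving function seen from a point controls the place where the
curve comes nearest to that point. This place is the same in both time
directions, and that forces the forward and backward limits to agree.
\end{abstract}

\maketitle

\section{Introduction}

Loewner's equation encodes a noncrossing planar curve by a real function, its
driving function. When this function is a Brownian motion of speed $\ka$, the
curve is Schramm's $\sle_\ka$ \cite{Sch}. A standard way to identify the
scaling limit of a lattice path is therefore to find the limit of its driving
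function, as in \cite{LSW}. But driving functions can converge while the curves
do not \cite[Example 4.49]{Law}. One remedy is to prove tightness of the curves
from crossing estimates, following Aizenman and Burchard \cite{AB} and
Kemppainen and Smirnov \cite{KS}. Sheffield and Sun \cite{SS} found another,
which uses driving functions alone. In the statement below, $\dU$ is the
uniform distance between curves and $d_x$ is the distance between their radial
driving functions seen from $x$ (see Section~\ref{ssec:families}).

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.6]{SS}}]\label{thm:sle}
Let $\ka<8$, let $D$ be a Jordan domain with distinct boundary points $a,b$,
and let $\Psi\subset D$ be countable and dense. Let $\gam^j$ be random simple
curves in $D$ from $a$ to $b$, with time reversals $\gam^{j-}$. Suppose that
for each $x\in\Psi$, in law with respect to $d_x$, the $\gam^j$ converge to
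$\sle_\ka$ from $a$ to $b$ and the $\gam^{j-}$ converge to $\sle_\ka$ from $b$
to $a$. Then both convergences hold in law with respect to $\dU$. In
particular, the two limits are time reversals of each other in law.
\end{theorem}

The distance $d_x$ is defined only for curves that miss $x$, so all curves are
understood to miss $\Psi$. This rules out the space-filling range $\ka\ge8$.

Theorem~\ref{thm:sle} comes from a deterministic result,
Theorem~\ref{thm:det}, and its random version, Theorem~\ref{thm:random}. The
purpose of this paper is to give a simpler proof of all three, under the
original hypotheses. The proof in \cite{SS} establishes convergence of Brownian
hitting probabilities for pieces of the curves, constructs dense sets of
``nondouble'' and ``strongly nondouble'' times, and then compares the order in
which the two limits visit the corresponding points. A variant that reuses some
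of these arguments is sketched in \cite[Section 4.3]{SS}, and we know of no
other proof. Here these steps are replaced by one lemma about nearest points.
For the application to $\sle$, an elementary lemma about conformal maps
replaces the appeal to Dub\'edat's description \cite{Dub} of the cut times of
$\sle_{\ka;\ka-4,\ka-4}$. No lemma of \cite{SS} is used; the ideas that we do
borrow are listed in Section~\ref{ssec:outline}. We do not revisit the
counterexamples of \cite{SS} or its separate chordal criterion for simple
limits.

The rest of this section fixes notation and states the results.
Section~\ref{sec:driving} proves the nearest point lemma.
Section~\ref{sec:det} treats deterministic curves, Section~\ref{sec:random}
random curves, and Section~\ref{sec:sle} the case of $\sle$.

\subsection{Loewner evolutions}\label{ssec:loewner}

This subsection recalls the standard facts that underlie the definition of
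$d_x$; see \cite[Chapter 4]{Law} and \cite[Chapters 1 and 2]{Pom}. We work in
the unit disc $\D$, with distinct marked points $a,b\in\pd\D$. (The half-plane
in \cite{SS} carries the metric pulled back from $\D$, so the setting is the
same.) A \emph{curve} is a continuous map $\gam:[0,1]\to\overline\D$ that is
constant on no interval, taken up to increasing homeomorphisms of $[0,1]$. We
write $\gam[s,t]$ both for a subcurve and for its image.

Let $\gam$ be a path that starts on $\pd\D$ and misses $x\in\D$, and let
$K=\gam[0,t]$. Write $D_x(K)$ for the component of $\D\setminus K$ containing
$x$, and put
\[
\capa_xK=\log\frac{\crad(x,\D)}{\crad(x,D_x(K))},
\]
where $\crad$ is conformal radius. The capacity increases between times $s<t$
exactly when the domain shrinks. In that case, since the larger domain is
connected,
\begin{equation}\label{eq:growth}
\varnothing\ne D_x(\gam[0,s])\cap\pd D_x(\gam[0,t])\subset\gam[s,t]\cap\D.
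\end{equation}

A curve from $a$ to $b$ is \emph{continuously driven} if it visits $b$ only at
its final time and, when parametrized by half-plane capacity seen from $b$, it
generates a chordal Loewner chain with continuous driving function. For such a
curve $\gam$, let $\tau_x$ be the first time at which it separates $x$ from
$b$, or the final time if there is none. Thus for $t<\tau_x$ the domain
$D_x(\gam[0,t])$ contains all points of $\D$ near $b$. The function
$t\mapsto\capa_x\gam[0,t]$ is continuous, strictly increasing on $[0,\tau_x]$,
and afterwards equal to $T=\capa_x\gam\in(0,\infty)$.

Let $\hat\gam:[0,T]\to\overline\D$ be $\gam[0,\tau_x]$ parametrized by
$\capa_x$. Let $f_c:\D\to D_x(\hat\gam[0,c])$ be the conformal map with
$f_c(0)=x$ and $f_c'(0)>0$. The inverse maps $g_c$ solve the radial Loewner
equation
\begin{equation}\label{eq:loewner}
\pd_cg_c=g_c\,\frac{e^{iW_c}+g_c}{e^{iW_c}-g_c}
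\end{equation}
for a continuous real function $W$ on $[0,T]$, the \emph{driving function seen
from $x$}. Each $f_c$ extends continuously to $\overline\D$, and%
\footnote{This includes the final time $c=T$. Indeed, for $c'<c$,
\eqref{eq:growth} gives $\zeta\in\pd\D$ with $f_c(\zeta)\in\hat\gam[c',c]$ and
$g_{c'}(f_c(\zeta))\in\D$. The map $g_{c'}\circ f_c$ is the backward flow of
\eqref{eq:loewner}, which preserves $\pd\D$ away from the driving point. Hence
$\zeta\to e^{iW_c}$ as $c'\uparrow c$.}
\begin{equation}\label{eq:tip}
f_c(e^{iW_c})=\hat\gam(c),\qquad 0\le c\le T.
\end{equation}
If $\gam$ is simple and meets $\pd\D$ only at its ends, then $\tau_x$ is the
final time, and $e^{iW_c}$ is the only preimage of $\hat\gam(c)$ under $f_c$.
All of this applies equally to curves from $b$ to $a$.

\subsection{Families of curves and metrics}\label{ssec:families}

Fix a countable dense set $\Psi\subset\D$. A curve is \emph{time-separated} if
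$\gam[0,t]\cap\gam[t,1]$ is totally disconnected for every $t$. As in
\cite{SS}, we consider the following families of curves missing $\Psi$:
\begin{itemize}
\item $\Gsim$, the simple curves from $a$ to $b$ that meet $\pd\D$ only at
their ends;
\item $\Gts^R$ and $\Gts^L$, the continuously driven, time-separated curves
from $a$ to $b$ and from $b$ to $a$, respectively;
\item $\Gts=\{\gam\in\Gts^R:\gam^-\in\Gts^L\}$, where $\gam^-$ is the time
reversal of $\gam$.
\end{itemize}
The uniform metric is
$\dU(\gam_1,\gam_2)=\inf\sup_t|\gam_1(t)-\gam_2(t)|$, the infimum being over
parametrizations. For two continuously driven curves with the same direction,
whose capacities and driving functions seen from $x$ are $(T_1,W^1)$ and
$(T_2,W^2)$, with $W^1_0=W^2_0$, put
\begin{equation}\label{eq:dx}
d_x(\gam_1,\gam_2)=|T_1-T_2|
+\sup_{c\ge0}\bigl|W^1_{c\wedge T_1}-W^2_{c\wedge T_2}\bigr|.
\end{equation}
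In \cite{SS} this is written $d_x^R$ or $d_x^L$, according to the direction.

If $\gam\in\Gts^R$ and $t<1$, then $\gam[0,t]$ misses a neighborhood of $b$, so
$\tau_x\ge t$ for all $x$ near $b$. Hence
\begin{equation}\label{eq:recover}
\dU(\gam[0,\tau_x],\gam)\to0\qquad\text{as }x\to b\text{ in }\Psi.
\end{equation}

We will also use the \emph{sum theorem} \cite[Chapter II]{HW}: a compact metric
space covered by countably many compact totally disconnected sets is totally
disconnected. (This follows from Baire's theorem, since every nonempty open
subset of a nondegenerate continuum contains a nondegenerate continuum.)

\subsection{Main result}

\begin{theorem}[{\cite[Theorem 1.2]{SS}}]\label{thm:det}
Let $\gam^j\in\Gsim$. Suppose that for every $x\in\Psi$ there are
$\eta^x\in\Gts^R$ and $\xi^x\in\Gts^L$ with
\[
d_x(\gam^j,\eta^x)\to0\qquad\text{and}\qquad d_x(\gam^{j-},\xi^x)\to0.
\]
Write $\hat\eta^x=\eta^x[0,\tau_x(\eta^x)]$ and
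$\hat\xi^x=\xi^x[0,\tau_x(\xi^x)]$. Then:
\begin{enumerate}
\item[(a)] $\dU(\gam^j,\gam)\to0$ for some $\gam\in\Gts$.
\item[(b)] The $\hat\eta^x$ are initial segments of $\gam$, and the
$\hat\xi^x$ are initial segments of $\gam^-$. Each of these two families
exhausts its curve, except possibly for the final point.
\end{enumerate}
\end{theorem}

The hypothesis imposes no relation among the various limits $\eta^x$ and
$\xi^x$.

\begin{theorem}[{\cite[Theorem 1.5]{SS}}]\label{thm:random}
Let $\gam^j$ be random curves in $\Gsim$. Suppose that for every $x\in\Psi$, in
law with respect to $d_x$, the $\gam^j$ converge to a random $\eta^x\in\Gts^R$
and the $\gam^{j-}$ converge to a random $\xi^x\in\Gts^L$. Then the $\gam^j$
converge in law with respect to $\dU$ to a random $\gam\in\Gts$. Moreover,
$\gam$ can be coupled with all the $\eta^x$ and $\xi^x$ so that
Theorem~\ref{thm:det}(b) holds almost surely.
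\end{theorem}

\subsection{Outline of argument}\label{ssec:outline}

The driving function seen from $x$ loses track of the tip of a curve when the
tip is hidden deep in a narrow channel. This cannot happen when the tip is the
point of the curve nearest to $x$, because it is then joined to $x$ through a
convex subdomain. So at such times the tips converge to the tip of the limit
(Lemma~\ref{lem:nearest}). Theorem~\ref{thm:det} follows in three steps.

\emph{Step 1.} Parametrize the $\gam^j$ so that all forward and backward
capacities are equicontinuous. Along a subsequence, the $\hat\eta^x$ then fit
together into a path $\eta$, and the $\hat\xi^x$ into a path $\xi$, on a common
time axis.

\emph{Step 2.} The point of $\gam^j$ nearest to $x$ does not depend on the
direction of travel, so it produces a time $t$ with $\eta(t)=\xi(t)$. The
points obtained are dense in the part of the limiting trace inside $\D$. By
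time-separation the times are dense too, so $\eta$ and $\xi$ are one curve
$\gam$.

\emph{Step 3.} The possible limits of $\gam^j(t_j)$ with $t_j\to t$ form a
connected set. By the same lemma it lies in $\gam[0,t]\cap\gam[t,1]$, so it is
a single point.

Several ingredients come from \cite{SS}: the plan of gluing the limits in each
direction before comparing them, the use of time-separation (with Baire's
theorem) to rule out continua, and the passage to random curves in
Section~\ref{sec:random}. Our parametrization is modeled on
\cite[Section 4.3]{SS}, where the limiting curves are parametrized by a
weighted sum of harmonic measures. The distortion bound \eqref{eq:koebe} is
classical. The principle that good access to the tip turns convergence of
driving functions into convergence of curves appears in \cite{KS} and
\cite{JV}. There it is required at all times, whereas we use only times at
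which it is automatic.

\section{Driving function convergence}\label{sec:driving}

In this section $x\in\Psi$ is fixed, $\gam^j\in\Gsim$, and
$d_x(\gam^j,\eta)\to0$ for a continuously driven curve $\eta$. Let $W^j$ and
$W$ be the driving functions seen from $x$. Let $t_j$ be times such that
$c_j=\capa_x\gam^j[0,t_j]$ converges to a limit $c$, necessarily at most
$\capa_x\eta$. Put
\[
D^j=D_x(\gam^j[0,t_j]),\qquad D=D_x(\hat\eta[0,c]).
\]
Let $f^j:\D\to D^j$ and $f:\D\to D$ be the normalized conformal maps, with
inverses $g^j$ and $g$.

\subsection{Carath\'eodory convergence}

The maps $f^j$ and $f$ are obtained by solving \eqref{eq:loewner} backward in
time. The backward flow decreases the modulus, so it stays away from the
singularity, and Gr\"onwall's inequality gives $f^j\to f$ locally uniformly in
$\D$ (compare \cite[Section 4.7]{Law}). By Carath\'eodory's kernel theorem
\cite[Section 1.4]{Pom}:
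\begin{enumerate}
\item[(K1)] every compact subset of $D$ lies in $D^j$ for large $j$, and
$g^j\to g$ uniformly on it;
\item[(K2)] every point of $\pd D$ is the limit of a sequence of points of
$\pd D^j$.
\end{enumerate}

\subsection{Nearest points}

\begin{lem}\label{lem:nearest}
If $z_j=\gam^j(t_j)$ is a point of $\gam^j[0,t_j]$ nearest to $x$ for each $j$,
then $z_j\to\hat\eta(c)$.
\end{lem}

\begin{proof}
Write $\delta_j=\dist(\cdot,\pd D^j)$. For $w=f^j(\zeta)$, the Schwarz lemma
and Koebe's distortion theorem give
\[
\delta_j(w)\le2(1-|\zeta|)\,|(f^j)'(\zeta)|,\qquad
\delta_j(x)\le|(f^j)'(0)|\le\frac{8\,|(f^j)'(\zeta)|}{1-|\zeta|}.
\]
Multiplying these, we get
\begin{equation}\label{eq:koebe}
|(g^j)'(w)|\le\frac4{\sqrt{\delta_j(x)\,\delta_j(w)}}.
\end{equation}

By (K1) there is $r>0$ with $B(x,r)\subset D^j$ for large $j$. The convex set
$\D\cap B(x,|z_j-x|)$ misses $\gam^j[0,t_j]$, so it lies in $D^j$. It contains
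$B(x,r)$ and has $z_j$ in its closure. Hence
\begin{equation}\label{eq:cone}
B(w_j(u),ur)\subset D^j,\qquad\text{where }w_j(u)=z_j+u(x-z_j),\quad 0<u\le1.
\end{equation}
Since $\gam^j$ is simple, $g^j(w_j(u))\to\exp(iW^j_{c_j})$ as $u\downarrow0$.
Integrating \eqref{eq:koebe} along the segment, and using $|x-z_j|\le2$, gives
\[
\bigl|g^j(w_j(u))-\exp(iW^j_{c_j})\bigr|\le16\sqrt u/r.
\]

Let $z$ be any subsequential limit of $z_j$, and put $w(u)=z+u(x-z)$. By
\eqref{eq:cone} and (K2), the segment $w(0,1]$ misses $\pd D$. It contains $x$,
so it lies in $D$. By (K1) we may pass to the limit in the last display:
\[
|g(w(u))-e^{iW_c}|\le16\sqrt u/r.
\]
Since $f$ is continuous on $\overline\D$, \eqref{eq:tip} now gives
$z=\lim_{u\downarrow0}f(g(w(u)))=f(e^{iW_c})=\hat\eta(c)$.
\end{proof}

\section{Convergence of deterministic curves}\label{sec:det}

We now assume the hypotheses of Theorem~\ref{thm:det}. They are symmetric under
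time reversal, so each statement below has a mirror image, which we use without
separate proof.

\subsection{A common parametrization}

For $x\in\Psi$ put
\[
c^j_x(t)=\capa_x\gam^j[0,t],\qquad \bar c^j_x(t)=\capa_x\gam^j[t,1],\qquad
T^j_x=\capa_x\gam^j.
\]
By hypothesis $T^j_x$ converges to $T_x=\capa_x\eta^x=\capa_x\xi^x>0$. Fix
weights $m_x>0$ with $\sum_{x\in\Psi}m_x=1$, and parametrize $\gam^j$ so that
\begin{equation}\label{eq:clock}
\sum_{x\in\Psi}m_x\,\frac{c^j_x(t)-\bar c^j_x(t)}{T^j_x}=2t-1,
\qquad 0\le t\le1.
\end{equation}
This is possible because the left side increases strictly and continuously from
$-1$ to $1$. All the $c^j_x$ and $-\bar c^j_x$ are increasing, so by
\eqref{eq:clock} they are Lipschitz with constant $2T^j_x/m_x$.

Starting from any subsequence, pass to a further one along which
\begin{itemize}
\item $c^j_x\to c_x$ and $\bar c^j_x\to\bar c_x$ uniformly, for each
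$x\in\Psi$;
\item the graphs of the $\gam^j$ converge in the Hausdorff metric to a compact
set $G\subset[0,1]\times\overline\D$.
\end{itemize}
By dominated convergence \eqref{eq:clock} holds in the limit. Therefore
\begin{equation}\label{eq:moves}
\text{on every nontrivial interval, some $c_x$ or some $\bar c_x$ is
nonconstant.}
\end{equation}

Let $G(t)=\{z:(t,z)\in G\}$, the set of limits of sequences $\gam^j(t_j)$ with
$t_j\to t$. This set is connected. Indeed, given two such sequences $t_j$ and
$t_j'$, any subsequential Hausdorff limit of the arcs of $\gam^j$ between $t_j$
and $t_j'$ is a continuum in $G(t)$ containing both limit points. Put
$G[0,t]=\bigcup_{s\le t}G(s)$ and $X=G[0,1]$. Then $X$ is the Hausdorff limit
of the traces of the $\gam^j$, so it is a continuum containing $a$ and $b$.

Finally, with $\hat\eta^x$ and $\hat\xi^x$ parametrized by $\capa_x$, define
continuous paths on $[0,1]$ by
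\[
\eta_x(t)=\hat\eta^x(c_x(t)),\qquad \xi_x(t)=\hat\xi^x(\bar c_x(t)).
\]
Let $\si_x>0$ be the first time at which $c_x=T_x$, and let $\rho_x<1$ be the
last time at which $\bar c_x=T_x$. Then $\eta_x$ is constant on $[\si_x,1]$ and
$\xi_x$ is constant on $[0,\rho_x]$. Since $\eta^x$ is time-separated, the
compact sets
\[
Z_x(t)=\eta_x[0,t]\cap\eta_x[t,1]
\]
are totally disconnected.

\subsection{Compatibility in one direction}

Put $\Om_x(t)=D_x(\eta_x[0,t])$. By (K1), $G(s)$ misses $\Om_x(s)$, which
contains $\Om_x(t)$ when $s\le t$. By (K2),
$\pd\Om_x(t)\subset G[0,t]\cup\pd\D$. Hence
\begin{equation}\label{eq:component}
\Om_x(t)\text{ is the component of }\D\setminus G[0,t]\text{ containing }x.
\end{equation}
Since $\eta_x(t)\in\pd\Om_x(t)$ by \eqref{eq:tip}, we also have
\begin{equation}\label{eq:inX}
\eta_x[0,1]\cap\D\subset X.
\end{equation}

\begin{lem}\label{lem:glue}
For $x,y\in\Psi$, the paths $\eta_x$ and $\eta_y$ agree on
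$[0,\si_x\wedge\si_y]$. If $x$ and $y$ lie in the same component of
$\D\setminus X$, they agree on $[0,1]$.
\end{lem}

\begin{proof}
By continuity it suffices, for the first claim, to consider
$t<\si_x\wedge\si_y$. For $s\le t$, both $\Om_x(s)$ and $\Om_y(s)$ contain all
points of $\D$ near $b$, so they coincide by \eqref{eq:component}. Let $t'$ be
the first time with $c_x(t')=c_x(t)$. On $[t',t]$ the common domain is
constant, hence so are $c_x$, $c_y$, $\eta_x$ and $\eta_y$. If $t'=0$, then
$\eta_x(t)=a=\eta_y(t)$. Otherwise \eqref{eq:growth} shows that $\eta_x[s,t']$
meets $\eta_y[s,t']$ for every $s<t'$. Letting $s\uparrow t'$ gives
$\eta_x(t')=\eta_y(t')$, and so $\eta_x(t)=\eta_y(t)$.

If $x$ and $y$ lie in the same component $U$ of $\D\setminus X$, then
$\Om_x(t)=\Om_y(t)$ for all $t$ by \eqref{eq:component}. So $\si_x=\si_y$, each
being the first time at which this domain equals $U$.
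\end{proof}

Put $\si=\sup_x\si_x$ and $\rho=\inf_x\rho_x$. By Lemma~\ref{lem:glue} and its
mirror image, there are continuous paths $\eta$ on $[0,\si)$ and $\xi$ on
$(\rho,1]$ such that, for every $x\in\Psi$,
\[
\eta=\eta_x\text{ on }[0,\si_x),\qquad \xi=\xi_x\text{ on }(\rho_x,1].
\]

\subsection{Compatibility of the two directions}

Let
\[
S=\{t:\ \rho<t<\si,\ \ \eta(t)=\xi(t)\in G(t)\}.
\]

\begin{lem}\label{lem:points}
All but at most two points of $X\cap\D$ lie in $\eta(S)$.
\end{lem}

\begin{proof}
We first show that every open disc $B\subset\D$ which meets $X$ also meets
$\eta(S)$. Choose $x\in B\cap\Psi$, and let $U=\Om_x(1)$ be its component in
$\D\setminus X$. The open set
\[
B'=B\setminus\{\eta_x(1),\xi_x(0)\}
\]
is connected and contains $x$. It also meets $X$, because $X$ has no isolated
points. So it contains a point $z\in\pd U$, and $z\in X$. Choose
$y\in U\cap\Psi$ so close to $z$ that $\overline{B(y,|y-z|)}\subset B'$. By
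Lemma~\ref{lem:glue} and its mirror image, $\eta_y=\eta_x$ and $\xi_y=\xi_x$.

Let $\gam^j(t_j)$ be a point of the whole curve $\gam^j$ nearest to $y$. Along
a subsequence, $(t_j,\gam^j(t_j))$ converges to some $(t,w)\in G$. Since
$z\in X$, we have $|y-w|\le|y-z|$, so $w\in B'$. Lemma~\ref{lem:nearest}
applies at $y$ both to $\gam^j$ and to $\gam^{j-}$, and gives
\[
w=\eta_y(t)=\xi_y(t).
\]
As $w$ is neither $\eta_y(1)$ nor $\xi_y(0)$, we must have $\rho_y<t<\si_y$.
Thus $t\in S$ and $\eta(t)=w\in B$.

It follows that each point of $X\cap\D$ is a limit of $\eta(t_n)=\xi(t_n)$ for
some convergent sequence $t_n\in S$. The set $S$ is relatively closed in
$(\rho,\si)$, so this limit lies in $\eta(S)\cup\{\eta(\rho),\xi(\si)\}$.
\end{proof}

\begin{lem}\label{lem:times}
The set $S$ is dense in $[0,1]$.
\end{lem}

\begin{proof}
Suppose that $S$ misses a nontrivial interval. By \eqref{eq:moves} and
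symmetry, we may assume that some $c_x$ is nonconstant on it. Then $\eta_x$ is
nonconstant there, and it visits $\D$ there by \eqref{eq:growth}. So there is a
subinterval $[s,u]$, contained in $[0,\si_x]$, for which $C=\eta_x[s,u]$ is a
nondegenerate continuum in $\D$.

By \eqref{eq:inX} and Lemma~\ref{lem:points}, all but at most two points of $C$
have the form $\eta(t)$ with $t\notin[s,u]$. If $t<s$, such a point lies in
$Z_x(s)$. If $t>u$, it lies in $Z_y(u)$ for any $y$ with $\si_y>t$, since
$\eta_y=\eta_x$ on $[0,u]$. So $C$ is covered by countably many compact totally
disconnected sets, contrary to the sum theorem.
\end{proof}

\subsection{Uniform convergence}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:times}, $\rho=0$, $\si=1$, and $\eta=\xi$ on $(0,1)$. So
$\eta$ and $\xi$ together define a continuous path $\gam$ on $[0,1]$ from $a$
to $b$, with
\begin{equation}\label{eq:stopped}
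\eta_x(t)=\gam(t\wedge\si_x),\qquad \xi_x(t)=\gam(t\vee\rho_x).
\end{equation}
Since $G$ is closed, $\gam(t)\in G(t)$ for every $t$.

\emph{Properties of $\gam$.} By \eqref{eq:moves} and \eqref{eq:stopped}, $\gam$
is constant on no interval. Hence $c_x$ is strictly increasing on $[0,\si_x]$,
and $\hat\eta^x=\gam[0,\si_x]$ as curves. Together with $\sup_x\si_x=1$ and the
mirror statements, this proves (b). For $t<1$, the curve $\gam[0,t]$ is a
proper initial segment of some $\eta^x$. So $\gam$ misses $\Psi$, visits $b$
only at time $1$, and is continuously driven, with $\tau_x(\gam)=\si_x$.%
\footnote{If continuously driven curves are also required to have infinite
half-plane capacity, then $\gam$ inherits this too. Either $\si_x=1$ for some
$x$, and $\gam=\eta^x$; or the hulls of $\gam$ absorb every point of $\Psi$,
and so reach unbounded height in half-plane coordinates.}
Moreover,
\[
\gam[0,t]\cap\gam[t,1]\subset\{b\}\cup\bigcup_{x\in\Psi}Z_x(t),
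\]
so $\gam$ is time-separated by the sum theorem. The same holds for $\gam^-$,
and thus $\gam\in\Gts$.

\emph{Convergence.} Let $z\in G(t)$, say $\gam^j(t_j)\to z$ with $t_j\to t$.
Given $x\in\Psi$, choose $s_j\le t_j$ so that $\gam^j(s_j)$ is a point of
$\gam^j[0,t_j]$ nearest to $x$. Along a subsequence $s_j\to s\le t$, and
Lemma~\ref{lem:nearest} gives $\gam^j(s_j)\to\eta_x(s)\in\gam[0,t]$. Therefore
$\dist(x,\gam[0,t])\le|x-z|$. Letting $x\to z$ gives $z\in\gam[0,t]$. By
symmetry,
\[
\gam(t)\in G(t)\subset\gam[0,t]\cap\gam[t,1].
\]
As $G(t)$ is connected and $\gam$ is time-separated, $G(t)=\{\gam(t)\}$. So
$\gam^j(t_j)\to\gam(t)$ whenever $t_j\to t$. This means that $\gam^j\to\gam$
uniformly along our subsequence.

Finally, by \eqref{eq:recover}, $\gam$ is the $\dU$-limit of $\hat\eta^x$ as
$x\to b$. It therefore does not depend on the subsequence, and the whole
sequence converges to $\gam$.
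\end{proof}

\section{Extension to random curves}\label{sec:random}

A random curve is a Borel random element of the space of curves with the metric
$\dU$, which is a standard Borel space. It lies in a given family if its law is
carried by a Borel subset of that family.

\begin{proof}[Proof of Theorem~\ref{thm:random}]
The pairs $(T,W)$, with $T\ge0$ and $W$ continuous on $[0,T]$, form a Polish
space under the distance \eqref{eq:dx}. Let $Y^j$ list the pairs of $\gam^j$
and of $\gam^{j-}$ seen from all $x\in\Psi$. It is a random element of a
countable product of copies of this space. Each coordinate converges in law, so
the $Y^j$ are tight.

By the theorems of Prokhorov and Skorokhod \cite{Bil}, every subsequence has a
further subsequence along which the $Y^j$ can be coupled so as to converge
almost surely to some $Y$. Each coordinate of $Y$ has the law of the pair of
the corresponding $\eta^x$ or $\xi^x$. By sampling from regular conditional
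distributions, we can put on the same probability space curves $\gam^j$,
$\eta^x$ and $\xi^x$ that have the prescribed laws and whose pairs are given by
$Y^j$ and $Y$.

The hypotheses of Theorem~\ref{thm:det} now hold almost surely. So, along the
subsequence, $\gam^j$ converges almost surely to a curve $\gam\in\Gts$
satisfying (b). Fix $x_n\to b$ in $\Psi$. By \eqref{eq:recover},
\begin{equation}\label{eq:law}
\text{the law of $\gam$ is the weak limit of the laws of $\hat\eta^{x_n}$.}
\end{equation}
This law does not depend on the subsequence, so the whole sequence converges in
law.
\end{proof}

\section{Application to $\sle$ curves}\label{sec:sle}

It remains to show that $\sle_\ka$ is time-separated for $\ka<8$. We deduce
this from a deterministic lemma. It is a relative of the classical fact that a
locally connected boundary of a simply connected domain is a regular curve
\cite[\S61]{Kur}, but we prove it directly.

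\begin{lem}\label{lem:countable}
Let $F:\overline\D\to\C$ be continuous, and conformal on $\D$. There is a
countable set $N\subset\pd\D$ such that $F(Z)$ is totally disconnected for
every compact $Z\subset\pd\D\setminus N$.
\end{lem}

\begin{proof}
We use the following familiar fact.
\begin{enumerate}
\item[($*$)] If $u\ne v$ in $\pd\D$ and $F(u)=F(v)$, then the images of the two
closed arcs with endpoints $u,v$ meet only in $F(u)$.
\end{enumerate}
If this failed, a second chord, crossing the chord $[u,v]$, would have both
ends mapped to one point other than $F(u)$. The images of the two chords would
be Jordan curves that meet exactly once and cross there, which is impossible.

Call the points of $e^{2\pi i\Q}$ rational. For each ordered pair $I,J$ of
disjoint closed arcs with rational endpoints and $F(I)\cap F(J)\ne\varnothing$,
take the first and last points of $I\cap F^{-1}(F(J))$ along $I$. Let $Q$ be
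the countable set of the images of all these points. Let $N$ consist of the
rational points and the endpoints of the components of
$\pd\D\setminus F^{-1}(z)$, for all $z\in Q$.

Suppose that $Z\subset\pd\D\setminus N$ is compact and that $F(Z)$ contains a
nondegenerate continuum $C$. The set $E=Z\cap F^{-1}(C)$ is compact and
infinite, and it is totally disconnected because it has no rational point.
Since $F(E)=C$, the map $F$ is not injective on $E$. Choose distinct
$u,v,y\in E$ with $F(u)=F(v)$. Then choose disjoint closed arcs $I\ni u$ and
$J\ni v$ with rational endpoints, neither containing $y$.

Orient the circle so that $I,y,J$ occur in this order. Let $u'$ be the last
point of $I\cap F^{-1}(F(J))$, put $z=F(u')\in Q$, and choose $v'\in J$ with
$F(v')=z$. One of the two closed arcs with endpoints $u',v'$ contains $u$, and
the other contains $y$. So their images cover $C$ and both meet $C$. As $C$ is
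connected, ($*$) gives $z\in C$.

Since $C\ne\{z\}$, some component $A$ of $\pd\D\setminus F^{-1}(z)$ meets $E$.
It is an open arc with two distinct endpoints, which lie in $N$ and hence not
in $E$. So $F(E\cap A)$ and $F(E\setminus A)$ are compact sets with union $C$.
The first is nonempty and omits $z$, and the second contains $z$. By ($*$) they
are disjoint, which contradicts the connectedness of $C$.
\end{proof}

Let $\gam$ be $\sle_\ka$ in $\D$ from $a$ to $b$, with $\ka<8$, parametrized by
half-plane capacity $t\in[0,\infty]$. We use three results of Rohde and Schramm
\cite[Proposition 2.1 and Sections 5--7]{RS}.
\begin{enumerate}
\item[(S1)] Almost surely $\gam$ is a continuous curve that generates its
Loewner chain and tends to $b$. Thus it is continuously driven.
\item[(S2)] Each fixed point of $\pd\D\setminus\{a,b\}$ is almost surely not on
$\gam$.
\item[(S3)] For fixed $q>0$ we have $\gam(q+\cdot)=F\circ\tilde\gam$, where
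$\tilde\gam$ is a copy of $\gam$ independent of $\gam[0,q]$. The map $F$ is
determined by $\gam[0,q]$, is continuous on $\overline\D$, and takes $\D$
conformally onto a component of $\D\setminus\gam[0,q]$.
\end{enumerate}

\begin{lem}\label{lem:sle}
For $\ka<8$, $\sle_\ka$ is almost surely time-separated.
\end{lem}

\begin{proof}
Fix $q>0$. In the notation of (S3), put $Z=\tilde\gam[0,\infty]\cap\pd\D$.
Since $F(\D)$ misses $\gam[0,q]$,
\[
\gam[0,q]\cap\gam[q,\infty]\subset F(Z).
\]
Condition on $\gam[0,q]$, and let $N$ be the set that
Lemma~\ref{lem:countable} assigns to $F$. By (S2), almost surely
$Z\setminus\{a,b\}$ misses $N$. As $Z\setminus\{a,b\}$ is a countable union of
compact sets, Lemma~\ref{lem:countable} and the sum theorem show that $F(Z)$ is
totally disconnected.

Almost surely this holds for all rational $q>0$. For every $t$,
\[
\gam[0,t]\cap\gam[t,\infty]\subset\{\gam(t)\}\cup
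\bigcup_{q\in\Q,\ q>t}\bigl(\gam[0,q]\cap\gam[q,\infty]\bigr),
\]
and the sum theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sle}]
A conformal map from $D$ to $\D$ extends to a homeomorphism of the closures, so
we may take $D=\D$. By (S1) and Lemma~\ref{lem:sle}, the hypotheses of
Theorem~\ref{thm:random} hold, with each $\eta^x$ and $\xi^x$ an $\sle_\ka$ in
the appropriate direction. So the $\gam^j$ converge in law with respect to
$\dU$ to some $\gam$. By \eqref{eq:law}, and by \eqref{eq:recover} applied to
$\sle_\ka$, the curve $\gam$ is an $\sle_\ka$ from $a$ to $b$. By symmetry the
limit $\gam^-$ of the $\gam^{j-}$ is an $\sle_\ka$ from $b$ to $a$.
\end{proof}

In identifying the law of $\gam$, we used about the backward limits only that
they lie in $\Gts^L$. After a diagonal extraction, the same argument therefore
gives \cite[Corollary 1.7]{SS}, where the $\gam^{j-}$ are only assumed to have
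subsequential limits in $\Gts^L$.

\end{document}
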